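# Global Convergence of Online Learning for Linear and Bilinear Recurrent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-time recurrent learning (RTRL) and its approximations NoBackTrack and UORO are known to converge when started near a strict local optimum. We prove convergence to a *global* optimum for recurrent networks whose transition is linear in the state, with a matrix that depends on the input. This class contains linear dynamical systems, finite automata and hidden Markov models. The network only needs as many units as the target has states.

For i.i.d. inputs, the mean squared error has no spurious local minimum, whatever the target. With orthonormal weights and occasional small perturbations, the three algorithms identify every target from every initialization.

If the desired outputs determine the state, which can always be arranged by predicting several steps ahead, then all saddles are strict. In that case almost every initialization succeeds without perturbations, and perturbed gradient descent obeys a polynomial bound. In particular, it learns every stable linear system of order $n$ with $n$ units, in time polynomial in $n$ and the inverse stability margin, with no other condition on the poles.

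## 1 Introduction

We study the training of a recurrent model by gradient descent while the model is running. The basic algorithm is RTRL (Williams and Zipser, 1989). NoBackTrack (Ollivier et al., 2015) and UORO (Tallec and Ollivier, 2018) are cheaper randomized versions.

Massé and Ollivier (2020) proved that these algorithms converge locally around a stable, nondegenerate optimum, and suggested that this extends to its basin of attraction. That leaves open whether the optimum reached is any good. The loss is not convex, even for linear systems, and the same weights are reused at every step. Does online gradient descent find the system that produced the data?

We answer this for networks of the form $s_t=A(x_t)s_{t-1}+b(x_t)$ with a linear readout, provided a network of the chosen width can represent the target. The results are as follows.

1. Every local minimum of the loss is global, both with unconstrained weights and with orthonormal weights (Theorem 2.8).
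2. If the desired outputs determine the state of the target, every point with a large loss has a large gradient or a direction of strong negative curvature (Theorem 2.9). Predicting several steps ahead always creates this situation (Lemma 3.1).
3. RTRL, NoBackTrack and UORO converge globally (Theorem 2.10).
4. Perturbed gradient descent has polynomial time and sample complexity (Theorem 2.11). This applies to all stable linear systems, to state tracking for all finite automata, and to hidden Markov models with full-rank emissions (Section 3).

Section 2.4 states the limits of these results.

**Some related work.** Lam, Sirignano and Spiliopoulos (2025) prove that RTRL approaches stationary points for a class of contracting networks. They do not address global optimality.

The closest quantitative result is that of Hardt, Ma and Recht (2018). They show that projected stochastic gradient descent learns a linear system in polynomial time if its characteristic polynomial maps the unit circle into a fixed wedge. Extra states relax this condition, and very wide linear networks can be analyzed near their initialization (Wang et al., 2022). Corollary 3.2 needs neither the wedge condition nor extra states. It uses another parameterization and a multi-step loss.

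The linear landscape has a long history. With scalar white input and sufficient order, all stationary points in transfer-function coordinates are global (Söderström and Stoica, 1982). Multivariable critical points of full degree are studied by Baratchart and Olivi (1998). For filtering, Umenberger et al. (2022) obtain global convergence through a regularizer involving the true state. First-order conditions are due to Wilson (1970) in the linear case and Zhang and Lam (2002) in the bilinear case. Orthonormal realizations are standard in adaptive filtering (Regalia, 1995).

Bilinear networks are equivalent to weighted automata and can be learned by spectral methods (Hsu et al., 2012; Rabusseau et al., 2019). One usual argument for those methods is that they avoid local minima. We know of no earlier theorem excluding spurious minima for these networks, or giving global convergence of gradient training for them.

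Several proof ideas are borrowed. Moving among equivalent local minima is used for deep linear networks by Laurent and von Brecht (2018). Finding negative curvature in a kernel comes from low-rank optimization (Journée et al., 2010). Section 5 uses the ODE method (Ljung, 1977), and Section 6 follows the saddle-escape strategy of Ge et al. (2015) and Jin et al. (2017).

**Structure of the text.** Section 2 contains the definitions, assumptions and theorems, and Section 3 the applications. Section 4 analyzes the loss and contains the main arguments. Sections 5 and 6 deduce convergence of the algorithms.

## 2 Bilinear Recurrent Models and the RTRL Algorithm

### 2.1 Formal Definitions: Networks, Losses, RTRL

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product, and $\|\cdot\|_{\rm op}$ for the operator norm. Fix input features $\varphi(x)\in\mathbb R^k$ and $\psi(x)\in\mathbb R^m$, with $k,m\ge1$.

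**Definition 2.1 (Bilinear recurrent network).** A network of width $n$ is a parameter $\theta=(V,C)$, where
$$V=[A_1\ \cdots\ A_k\ B]\in\mathbb R^{n\times(kn+m)},\qquad C\in\mathbb R^{q\times n}.$$
Its output is $Cs_t$, where
$$s_t=\sum_{i=1}^k\varphi_i(x_t)A_is_{t-1}+B\psi(x_t).\tag{1}$$

For a word $w=i_1\cdots i_l$, possibly empty, put $A_w=A_{i_1}\cdots A_{i_l}$ and $|w|=l$. The network is *stable* if $\sum_w|A_w|^2<\infty$, that is, if $\sum_iA_i\otimes A_i$ has spectral radius less than $1$. It is *normalized* if $VV^\top=I$. The normalized networks form an analytic manifold $\mathcal M_n$, which we give the induced metric.

Unrolling (1) gives $s_t=\sum_wA_wB\,e_w(t)$, with
$$e_w(t)=\varphi_{i_1}(x_t)\cdots\varphi_{i_l}(x_{t-l+1})\,\psi(x_{t-l}).$$
Let $y_t\in\mathbb R^q$ be the desired output, and let $g_w$ be the mean of $y_te_w(t)^\top$. This mean is an expectation for stationary data, and a limit of time averages for an individual sequence. Put $\|g\|^2=\sum_w|g_w|^2$.

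**Definition 2.2 (Loss functions).** We set
$$L(\theta)=\sum_w|CA_wB-g_w|^2,\qquad F(\theta)=|C|^2-2\sum_w\langle CA_wB,g_w\rangle+\|g\|^2,$$
where $F$ is considered on $\mathcal M_n$.

Iterating $VV^\top=I$ gives
$$\sum_{|w|<l}A_wBB^\top A_w^\top+\sum_{|w|=l}A_wA_w^\top=I.\tag{2}$$
Hence $L\le F$ on $\mathcal M_n$, with equality at stable networks.

Suppose the inputs are i.i.d., the $\varphi_i$ are orthonormal, the $\psi_j$ are orthonormal, and either $\mathbb E\psi=0$ or $\mathbb E\varphi\psi^\top=0$. By independence, the coordinates of all the $e_w(t)$ are then orthonormal. For a stable network,
$$\mathbb E|Cs_t-y_t|^2=L(\theta)+\text{constant}.$$
So in this case $L$ is the usual excess prediction error.

Up to a constant, $F$ is the mean of the instantaneous loss $|C|^2-2\langle y_t,Cs_t\rangle$. We run RTRL on this loss. Let $\Pi$ map a parameter to a nearest point of $\mathcal M_n$. When $V$ has full rank, $\Pi(V,C)=((VV^\top)^{-1/2}V,C)$.

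**Definition 2.3 (RTRL and imperfect RTRL).** Start from $s_0=0$, $J_0=0$ and $\theta_0\in\mathcal M_n$. At step $t$, with all weights taken from $\theta_{t-1}$, compute $s_t$ by (1) and set
$$\begin{aligned}
J_t&=\Big(\sum_i\varphi_i(x_t)A_i\Big)J_{t-1}+\partial_V\Big(\sum_i\varphi_i(x_t)A_is_{t-1}+B\psi(x_t)\Big)+E_t,\\
v_t&=\big(-2y_t^\top CJ_t,\ \ 2C-2y_ts_t^\top\big),\\
\theta_t&=\Pi(\theta_{t-1}-\eta_tv_t).
\end{aligned}$$
The partial derivative is taken with $s_{t-1}$ fixed. RTRL has $E_t=0$. An imperfect algorithm has errors that are centered given all the data and its own past, and satisfy $|E_t|=O(1+|J_{t-1}|^{1/2})$.

NoBackTrack and UORO have these two properties when states and features are bounded (Massé and Ollivier, 2020, Section 7.6).

A *kick of radius $r$* replaces $\theta$ by $\Pi(\theta+\xi)$, where $\xi$ is drawn uniformly from the ball of radius $r$ in the tangent space at $\theta$.

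### 2.2 Assumptions for Global Convergence

**Assumption 2.4 (The target is representable).** We have $0<\|g\|\le1$, and $g_w=C^*A^*_wB^*$ for some network of width at most $n$.

A star always refers to the target. We choose its realization of least width $n^*$. The bound on $\|g\|$ is a matter of scaling $y_t$.

**Definition 2.5 (Visibility).** Let $\kappa\in[1,\infty]$ be the least constant such that
$$\sum_w|C^*A_w^*s|^2\le\kappa\,|C^*s|^2\qquad\text{for all }s.\tag{3}$$

Thus $\kappa$ compares the total future influence of a state with its influence on the present output. It is finite exactly when $C^*$ is injective. If (3) holds for any realization, it holds for the minimal one, which is obtained by restricting to reachable states and factoring out unobservable ones.

The next assumption is used only for fully online learning. Like the assumptions of Massé and Ollivier, it concerns a single data sequence.

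**Assumption 2.6 (Bounded data and convergent averages).** The sequences $\psi(x_t)$ and $y_t$ are bounded, and $|\varphi(x_t)|\le\lambda<1$. The step sizes are $\eta_t=\bar\eta t^{-b}$, with $0<b\le1$ and $0<\bar\eta\le1/2$. For every word $w$,
$$\frac1T\sum_{t\le T}y_te_w(t)^\top=g_w+o(T^{b-1}).$$

For $b=1$, the last condition holds almost surely for any stationary ergodic data. Bounded features can be made to satisfy $|\varphi|\le\lambda$ by multiplying them by a known constant $c\le1$. This replaces $A_i^*$ by $cA_i^*$, preserves Assumption 2.4, and does not increase $\kappa$. Dividing the learned $A_i$ by $c$ undoes the change.

The last assumption is used only for the finite-time bound, and needs no such rescaling.

**Assumption 2.7 (Sample windows).** The data are stationary, and independent copies of $(x_{t-l},\dots,x_t,y_t)$ can be drawn for any $l$. There is a constant $M$ such that, for all $j$ and all vectors $\alpha_w$,
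$$\mathbb E\Big[|y_t|^2\Big(\sum_{|w|=j}\langle\alpha_w,e_w(t)\rangle\Big)^2\Big]\le M\sum_{|w|=j}|\alpha_w|^2 .$$

### 2.3 Landscape and Convergence Theorems

Assumption 2.4 is in force throughout.

**Theorem 2.8 (No spurious local minima).** Every local minimum of $L$ among stable networks of width $n$ satisfies $L=0$. Every local minimum of $F$ on $\mathcal M_n$ satisfies $F=0$.

**Theorem 2.9 (Strict saddles).** Assume $\kappa<\infty$, and let $0<\varepsilon\le1$. At any $\theta\in\mathcal M_n$ with $F(\theta)\ge\varepsilon$,
$$|\nabla F(\theta)|\ge\frac{(\varepsilon/2n)^{3/2}}{20\kappa^2}\qquad\text{or}\qquad\lambda_{\min}\big(\nabla^2F(\theta)\big)\le-\frac{\varepsilon}{16n\kappa}.$$

Here and below, gradients and Hessians of $F$ are Riemannian.

**Theorem 2.10 (Global convergence of RTRL, NoBackTrack and UORO).** Under Assumption 2.6, the algorithms of Definition 2.3 satisfy the following.

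1. Let $\theta_0$ be arbitrary. Apply kicks of radius $r$ at deterministic times $t_j$ with $\sum_{t_j<t\le t_{j+1}}\eta_t\to\infty$. For every small enough $r>0$, the value of $F$ just before the $j$-th kick tends to $0$ almost surely.
2. Assume $\kappa<\infty$, and apply no kicks. For almost every $\theta_0$, the probability that $F(\theta_t)\to0$ tends to $1$ as $\bar\eta\to0$. For exact RTRL, $F(\theta_t)\to0$ for every small enough $\bar\eta$.

For the finite-time result we use *perturbed truncated RTRL*. It starts from any normalized $V$ and $C=0$, and proceeds in rounds. A round consists of one kick followed by a fixed number of steps $\theta\leftarrow\Pi(\theta-\eta v)$.

To compute $v$, run RTRL with frozen $\theta$ on a batch of windows, starting each from $s=0$, $J=0$. Average the final values of $v_t$, and project onto the tangent space. The number of stored variables does not depend on the window length.

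**Theorem 2.11 (Polynomial complexity).** Assume $\kappa<\infty$ and Assumption 2.7. Given $\varepsilon,\delta\in(0,1)$ and upper bounds on $\kappa$ and $M$, perturbed truncated RTRL can be tuned so that its last iterate satisfies $L\le F\le\varepsilon$ with probability at least $1-\delta$. The numbers of samples and of steps are polynomial in $n,k,m,q,\kappa,M,1/\varepsilon,1/\delta$.

### 2.4 Discussion: How Global is Global Convergence?

The theorems need neither a warm start nor extra width. They do not cover networks narrower than the target, or transitions that are nonlinear in the state, such as LSTMs. For dependent inputs, a zero of $L$ still reproduces all the $g_w$, but $L$ is no longer the prediction error.

The algorithmic results use orthonormal weights and the loss $F$. We make no convergence claim for unconstrained gradient descent.

When $\kappa=\infty$, saddles may be degenerate, and Theorem 2.10 gives no rate. Some dependence on $\kappa$ is to be expected. Parities of $n$ bits are computed by automata with $O(n)$ states, so a polynomial bound without $\kappa$ would learn noisy parities in polynomial time.

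## 3 Examples and Applications

### 3.1 Predicting Several Steps Ahead

Any target can be made visible by asking the network to predict the future. This idea is familiar from subspace identification and from predictive state representations (Littman et al., 2001).

For $H\ge1$, let $y^H_t$ be the vector obtained by stacking
$$H^{-1/2}\,\varphi_{i_1}(x_{t+l})\cdots\varphi_{i_l}(x_{t+1})\,y_{t+l}$$
over all words $i_1\cdots i_l$ of length $l<H$. Using these outputs delays learning by $H-1$ steps, and changes only the size of the readout.

Choose coordinates on the target in which $\sum_w|C^*A_w^*s|^2=|s|^2$ (Section 4.1). Put
$$\beta_H=\Big\|\sum_{|w|=H}A_w^{*\top}A^*_w\Big\|_{\rm op}.$$

**Lemma 3.1 (Lookahead makes the state visible).** The outputs $y_t^H$ satisfy Assumption 2.4, with visibility at most $H/(1-\beta_H)$. This is finite for $H\ge n^*$.

*Proof.* The new coefficients are $H^{-1/2}(g_{w'w})_{|w'|<H}$. They are realized by $A^*$, $B^*$ and the readout $C_H=H^{-1/2}(C^*A^*_{w'})_{|w'|<H}$.

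A word has at most $H$ factorizations $w'w$ with $|w'|<H$. Hence $\sum_w|C_HA_w^*s|^2\le|s|^2$, and the new coefficients have norm at most $\|g\|$. Moreover,
$$H|C_Hs|^2=|s|^2-\sum_{|w|=H}|A_w^*s|^2\ge(1-\beta_H)|s|^2.$$

The kernels of the $C_H$ decrease strictly until they stabilize, and their intersection is $0$. So $C_H$ is injective for $H\ge n^*$, and the equality above gives $\beta_H<1$. ∎

Thus the second part of Theorem 2.10, which uses no kicks, applies to every representable target after lookahead. The block of the readout indexed by the empty word, multiplied by $\sqrt H$, gives a network for the original problem with loss at most $HF$.

### 3.2 Linear Dynamical Systems

Take $k=1$, $\varphi=1$ and $\psi(x)=x$. Let the inputs be i.i.d., centered, with identity covariance. Let
$$y_t=\sum_{j\ge0}C^*A^{*j}B^*x_{t-j}+\text{noise},$$
with stationary noise independent of the inputs. Then $L$ is the squared $H_2$ distance between transfer functions.

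**Corollary 3.2 (Every stable linear system is learned).** Suppose the system has order at most $n$, $H_2$ norm at most $1$, and spectral radius at most $1-1/\tau$. Take $H=\lceil4n^2\tau^2\rceil$.

From independent windows, perturbed truncated RTRL on the outputs $y^H_t$ returns a system of order $n$ with $L\le\varepsilon$, with probability at least $1-\delta$. Its cost is polynomial in $n,m,q,\tau,1/\varepsilon,1/\delta$ and the fourth moments of $|x_t|$ and $|y_t|$.

*Proof.* In the coordinates above, $A=A^*$ is a contraction. We bound its resolvent as in Davies and Simon (2006).

Let $G=(I-zA)^{-1}$ with $|z|=1$, in a unitary basis that makes $A$ triangular. With $\dagger$ denoting the adjoint,
$$G+G^\dagger=I+G^\dagger(I-A^\dagger A)G\succeq0.$$
The diagonal entries of $G$ have modulus at most $\tau$. By positivity and triangularity, its other entries have modulus at most $2\tau$. So $|G|^2\le2n^2\tau^2$.

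Parseval's identity gives $\sum_j|A^j|^2\le2n^2\tau^2$. Since $\|A^j\|_{\rm op}$ is non-increasing, $\beta_H\le1/2$, and therefore $\kappa\le2H$.

Assumption 2.7 holds with $M=(\mathbb E|y_t|^4\,\mathbb E|x_t|^4)^{1/2}$, by Cauchy–Schwarz. Apply Theorem 2.11 with accuracy $\varepsilon/H$. ∎

No bound on pole separation, controllability or observability enters this result.

### 3.3 Finite Automata

Consider an automaton with $n$ states, initial state $\pi$, and column-stochastic transition matrices $T_1,\dots,T_k$. Inputs are i.i.d.: letter $i$ has probability $p_i>0$, and a reset symbol $\#$ has probability $1/\tau$. Take
$$\varphi_i=p_i^{-1/2}\mathbf 1_{x=i},\qquad\psi=\sqrt\tau\,\mathbf 1_{x=\#}.$$
Then $L$ is the excess prediction error.

If $y_t$ is any bounded function of the state, scaled so that $|y_t|\le1$, the target is representable with $A_i^*=\sqrt{p_i}\,T_i$. So the loss for recognizing any regular language has no spurious local minimum at the width of its automaton.

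**Corollary 3.3 (State tracking).** If $y_t$ is the indicator vector of the current state, Theorem 2.11 applies with $M=1$ and $\kappa\le n\tau$.

*Proof.* Here $C^*=I$ and $|y_t|=1$, and the $e_w(t)$ are orthonormal. Writing $p_w=p_{i_1}\cdots p_{i_l}$, we have $\sum_wp_w=\tau$ and $\|T_w\|_{\rm op}^2\le n$. This gives (3). ∎

The network never receives the true state as an input, and the automaton need not forget its state between resets.

### 3.4 Hidden Markov Models

Let the data be produced by a hidden Markov model with $n$ states, restarted from a law $\pi$ with probability $1/\tau$ at each step. Restarts are marked by $\#$. Let $(T_i)_{jj'}$ be the probability of emitting $i$ and moving to $j$ from $j'$, and let $O$ be the emission matrix.

Take $\varphi_i=\mathbf 1_{x=i}$ and $\psi=\mathbf 1_{x=\#}$. Let $y_t$ be the indicator vector of the next letter, with $y_t=0$ before a restart. Then
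$$g_w=\tau^{-1}(1-1/\tau)^{|w|+1}\,OT_w\pi .$$
So $L$ is the squared $\ell^2$ error on the joint probabilities of a prefix and its next letter.

**Corollary 3.4 (Hidden Markov models).** Assumption 2.4 holds at width $n$. If $O$ has rank $n$, Theorem 2.11 applies with $M=1$ and $\kappa\le n\tau/\sigma_n(O)^2$.

*Proof.* The entries of the $g_w$ are probabilities of disjoint events, so $\|g\|\le1$. At most one $e_w(t)$ is nonzero, and it equals $1$, so $M=1$. Finally,
$$\sum_{|w|=l}|OT_ws|^2\le\Big(\sum_{|w|=l}\|OT_ws\|_1\Big)^2\le\|s\|_1^2\le n|s|^2.$$
Multiplying by $(1-1/\tau)^{2l}$ and summing over $l$ gives (3). ∎

## 4 Geometry of the Loss

### 4.1 Normal Form and First-Order Identities

A realization of least width is reachable and observable: the columns of the $A_w^*B^*$ span the state space, and so do the rows of the $C^*A_w^*$. Each entry of $A^*_w$ is therefore a fixed linear combination of entries of finitely many $g_{w'ww''}$. So the target is stable, and $\sum_{|w|=l}|A^*_w|^2$ decays exponentially.

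The left side of (3) is thus a positive definite form. Change coordinates so that it equals $|s|^2$. Then
$$\sum_iA_i^{*\top}A_i^*+C^{*\top}C^*=I,\qquad|B^*|=\|g\|,\qquad C^{*\top}C^*\succeq I/\kappa.\tag{4}$$

For a normalized network of any width, define
$$X=\sum_wA_w^*B^*(A_wB)^\top,\qquad Y=\sum_w(C^*A_w^*)^\top CA_w,$$
$$W=[A_1^*X\ \cdots\ A_k^*X\ \ B^*],\qquad R=W(I-V^\top V).$$
Let $\mathcal T(Z)=\sum_iA_i^*ZA_i^\top$. By (2), the block row $[A_w]_{|w|=l}$ is a contraction, so
$$|\mathcal T^lZ|^2\le\sum_{|w|=l}|A^*_wZ|^2.$$
Hence $\mathcal T^l\to0$ exponentially, and $\mathcal T$ has norm at most $\sqrt{1-1/\kappa}$. The series above converge, and
$$X=\mathcal TX+B^*B^\top=WV^\top,\qquad Y=\sum_iA_i^{*\top}YA_i+C^{*\top}C.\tag{5}$$
In particular, $F=|C|^2-2\langle C,C^*X\rangle+\|g\|^2$ is analytic on all of $\mathcal M_n$, including at unstable networks.

**Lemma 4.1 (Loss and gradient).** We have
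$$F=|C-C^*X|^2+|R|^2,\qquad|R|^2=\|g\|^2-|C^*X|^2,\tag{6}$$
$$|\nabla F|^2\ge4|C-C^*X|^2+4|Y^\top R|^2.\tag{7}$$
A point is critical if and only if $C=C^*X$, $Y^\top R=0$, and $Y^\top X$ is symmetric. If $X',W'$ correspond to another normalized $V'$, then
$$X'-X=(I-\mathcal T)^{-1}\big(W'(V'-V)^\top\big),\qquad\langle C,C^*(X'-X)\rangle=\langle Y(V'-V),W'\rangle.\tag{8}$$

*Proof.* The decomposition $W=XV+R$ is orthogonal, so $|W|^2=|X|^2+|R|^2$. By (4), also $|W|^2=|X|^2-|C^*X|^2+\|g\|^2$. This gives (6).

Subtracting $X=WV^\top$ from $X'=W'V'^\top$ gives the first part of (8). The second follows from the equation for $Y$ in (5).

The gradient in $C$ is $2(C-C^*X)$. By (8), the derivative of $F$ along a tangent variation $U$ of $V$ is $-2\langle Y^\top W,U\rangle$. The tangent space is the orthogonal sum of two parts.

- On the variations with $UV^\top=0$, the derivative is $-2\langle Y^\top R,U\rangle$.
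- On the variations $U=\Omega V$ with $\Omega$ skew-symmetric, it is $-2\langle Y^\top X,\Omega\rangle$.

The remaining claims follow. ∎

By (6), the sublevel sets of $F$ are compact, and critical points satisfy $|C|\le1$.

### 4.2 Negative Curvature Away from the Optimum

If the residual $R$ is large and the gradient is small, then $Y$ is nearly singular. Some combination of the units then has almost no effect on the loss. We turn this combination towards the residual.

*Proof of Theorem 2.9.* Suppose the gradient is below the stated threshold. By (6) and (7), $|R|^2\ge\varepsilon/2$. So $\sigma=\|R\|_{\rm op}$ satisfies
$$\frac{\varepsilon}{2n}\le\sigma^2\le1,\qquad|\nabla F|\le\frac{\sigma^3}{20\kappa^2}.$$

Take top singular vectors $a,v$ of $R$, with $Rv=\sigma a$. Since $RV^\top=0$, we have $Vv=0$. By (7), $|Y^\top a|\le|\nabla F|/(2\sigma)$. The matrix $Y$ has size $n^*\times n$ with $n\ge n^*$, so there is a unit vector $u\in\mathbb R^n$ with
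$$|Yu|\le\frac{|\nabla F|}{2\sigma}.$$

Consider the curve
$$V(t)=V+u\,d(t)^\top,\qquad d(t)=(\cos t-1)V^\top u+(\sin t)\,v.$$
It rotates the row $u^\top V$ towards $v$, and is a geodesic of the manifold $VV^\top=I$. Dots denote derivatives at $t=0$. By (8), $(I-\mathcal T)\dot X=\sigma au^\top$. Therefore
$$\sigma/2\le|\dot X|\le2\kappa\sigma,\qquad|C^*\dot X|\ge\beta:=\frac{\sigma}{2\sqrt\kappa}.$$

Let $C(t)=C+t\dot C$, where $\dot C$ has norm $\beta$ and the direction of $C^*\dot X$. By (8),
$$\langle C,C^*(X(t)-X)\rangle=(Yu)^\top W(t)\,d(t).$$
Differentiating twice,
$$\ddot F=2|\dot C|^2-4\langle\dot C,C^*\dot X\rangle-2(Yu)^\top(2\dot Wv-Xu).$$

By (4) and (6), $|\dot W|\le|\dot X|\le2\kappa$ and $|X|\le\sqrt\kappa$. So
$$\ddot F\le-2\beta^2+10\kappa|Yu|\le-\frac{\sigma^2}{2\kappa}+\frac{5\kappa|\nabla F|}{\sigma}\le-\frac{\sigma^2}{4\kappa}.$$
The squared speed of the geodesic is $1+\beta^2\le2$. The Hessian thus has an eigenvalue at most $-\sigma^2/(8\kappa)\le-\varepsilon/(16n\kappa)$. ∎

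### 4.3 Absence of Spurious Local Minima

Without visibility, one idle unit may not suffice to detect the residual. We use all idle units together, arranged in a chain. The next lemma shows that the available chains are long enough. Its dimension count is the one used in partial realization theory.

**Lemma 4.2 (A finite certificate of optimality).** Let $(V,C)$ be an observable critical point of $F$ on $\mathcal M_p$, and let $d\ge\max(0,n^*-p)$. Assume that
$$C^*A_w^*R=0\quad\text{and}\quad Y^\top A_i^*A_w^*R=0\qquad\text{for all }i\text{ and all }|w|<d.\tag{9}$$
Then $F(V,C)=0$.

*Proof.* We first show that $Y$ has rank $p$. Let $S=Y^\top X$, which is symmetric. Criticality gives $Y^\top W=SV$, hence $Y^\top A_i^*X=SA_i$. Multiplying the equation for $Y$ in (5) by $X^\top$ yields
$$S=\sum_iA_i^\top SA_i+C^\top C.\tag{10}$$

Let $\mathcal R$ be the span of the columns of the $A_wB$. The range of $S=X^\top Y$ lies in $\mathcal R$. For $u\in\mathcal R$ we have $\sum_{|w|=l}|A_wu|^2\to0$, since $\sum_w|A_wB|^2<\infty$ by (2). Iterating (10) gives
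$$u^\top Su=\sum_w|CA_wu|^2\ge0\qquad(u\in\mathcal R).$$
So $S\succeq0$. Iterating (10) again gives $S\succeq\sum_{|w|<l}A_w^\top C^\top CA_w$ for all $l$. By observability, $S\succ0$. Thus $Y$ has rank $p$, and $\dim\ker Y^\top=n^*-p\le d$.

Suppose $R\ne0$. Let $\mathcal V_j$ be the span of the columns of the $A_w^*R$ with $|w|\le j$. By (9) and $Y^\top R=0$,
$$0\ne\mathcal V_0\subset\mathcal V_1\subset\dots\subset\mathcal V_d\subset\ker Y^\top.$$
These $d+1$ spaces have dimensions between $1$ and $d$. So $d\ge1$, and $\mathcal V_j=\mathcal V_{j+1}$ for some $j<d$. This space is invariant under every $A_i^*$, and $C^*$ vanishes on it by (9). This contradicts observability of the target.

Hence $R=0$, and $F=0$ by (6). ∎

*Proof of Theorem 2.8 for $L$.* Let $\theta$ be a local minimum among stable networks. These form an open set on which $L$ is analytic.

**A family of critical points.** Let $\mathcal R$ be the reachable subspace of $\theta$ and $\mathcal N$ its unobservable subspace. In a basis adapted to the invariant subspaces $\mathcal R\cap\mathcal N\subset\mathcal R\subset\mathbb R^n$, there are three kinds of units:

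- *mute* units, which feed only mute units and not the output;
- $p$ *core* units, which form a reachable and observable network with the same coefficients $CA_wB$;
- *deaf* units, which are fed only by deaf units and not by $B$.

Put $d=n-p$. A further change of basis makes the reachability Gramian of the core equal to $I$, so that the core is normalized. Changes of basis preserve $L$ and local minimality.

Consider all stable networks with the same core and this pattern of mute and deaf units. They have the same coefficients, hence the same loss. A block-triangular network is stable exactly when its diagonal blocks are. So the family is open in an affine space, and it is connected, because the non-core weights can be scaled down to $0$.

Members close to $\theta$ are local minima. By analyticity, the full gradient of $L$ vanishes at *every* member of the family. In particular the core is a critical point of $L$ at width $p$, and hence of $F$ on $\mathcal M_p$. From now on, $V,C,X,Y,W,R$ refer to the core.

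**Testing with a chain.** Choose a word $w$ with $|w|<d$, a vector $z=(z_1,\dots,z_k,z_0)\in\ker V$, and vectors $\alpha_0\in\mathbb R^q$ and $\alpha_1,\dots,\alpha_k\in\mathbb R^p$. Arrange $|w|+1$ non-core units in a chain, with the mute ones first.

- The first unit computes $\sum_i\varphi_i(x_t)\langle z_i,s_{t-1}\rangle+\langle z_0,\psi(x_t)\rangle$, where $s$ is the core state.
- Each following unit copies the previous value of its predecessor, multiplied by one feature $\varphi_i(x_t)$. The letters of $w$ are used from right to left.
- The last unit feeds the output with weight $\alpha_0$, and feeds the core through $\varphi_i$ with weight $\alpha_i$.

All other non-core weights are zero. Exactly one link of this chain violates the pattern. It is the link from the last mute unit to the first deaf unit, where the core, input and output take the place of a kind that is absent.

Multiply this link by a scalar $h$. At $h=0$ the network belongs to the family, so $dL/dh=0$ there.

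To first order in $h$, the coefficients change by the sum over all paths that cross the chain once. Summing over the parts of a path before and after the chain, the inner product of this change with $g$ is
$$\Big(\alpha_0^\top C^*+\sum_i\alpha_i^\top Y^\top A_i^*\Big)A_w^*\,Wz.\tag{11}$$
Its inner product with the coefficients of the core is given by the same formula, with the core in place of the target. Then $X$ becomes $I$ and $W$ becomes $V$, so this second inner product is $0$.

Therefore (11) vanishes. We have $Wz=Rz$, and $R$ is zero on $(\ker V)^\perp$. Since $z$ and the $\alpha_i$ are arbitrary, (9) holds. Lemma 4.2 gives $L(\theta)=0$. ∎

*Proof of Theorem 2.8 for $F$.* Let $\theta\in\mathcal M_n$ be a local minimum. Choose an orthonormal basis whose last $d$ vectors span the unobservable subspace. The first $p=n-d$ units form an observable normalized core $(V_1,C_1)$, and the others are mute.

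Replace the last $d$ rows of $V$ by any orthonormal frame orthogonal to the first $p$ rows. This does not change $F$. These frames form a connected analytic manifold, because $kn+m>n$. As before, every member of this family is a critical point of $F$.

For each member write $X=[X_1\ X_2]$ and $Y=[Y_1\ 0]$, where $X_1,Y_1$ belong to the core. Symmetry of $Y^\top X$ gives $Y_1^\top X_2=0$. The other two conditions of Lemma 4.1 then show that the core is critical on $\mathcal M_p$, and that
$$C^*X_2=0,\qquad Y_1^\top A_i^*X_2=0.$$

If $d\ge1$, choose the frame to be a chain as above, with a unit vector $z\in\ker V_1$ and a word $w$ of length $d-1$. Its rows are orthonormal and orthogonal to the core rows. By (5), the columns of $X_2$ are the vectors $A^*_{w'}R_1z$, where $w'$ runs over the suffixes of $w$ and $R_1$ is the residual of the core.

Varying $z$ and $w$ gives (9), which is vacuous if $d=0$. Lemma 4.2 gives $F(\theta)=0$. ∎

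### 4.4 Bounds on Derivatives

The block row $(CA_wB)_{|w|=j}$ is a product of $j+2$ factors, each linear in $\theta$. When $\|V\|_{\rm op}\le1$, all factors except $C$ are contractions. Its $i$-th derivative therefore has norm at most
$$(1+|C|)(j+2)^i.\tag{12}$$
Also, $\sum_{|w|=j}|g_w|^2$ decays exponentially, and by (4) it is at most $(1-1/\kappa)^j$.

For a family of matrices $h=(h_w)$, let $G_l(\theta;h)$ be the Riemannian gradient of
$$|C|^2-2\sum_{|w|\le l}\langle CA_wB,h_w\rangle.$$
Summing (12) over $j$ gives two facts, uniformly for bounded $C$.

- $G_l(\theta;g)\to\nabla F(\theta)$. If $\kappa<\infty$, the error is $O\big(\sum_{j>l}j\,(1-1/\kappa)^{j/2}\big)$.
- If $\kappa<\infty$, the derivatives of $F$ up to order three are bounded by a polynomial in $\kappa$ and the dimensions.

## 5 Proving Convergence of RTRL, NoBackTrack and UORO

We work under Assumption 2.6. Let $\Phi_u$ be the flow of $-\nabla F$, and put $u_t=\sum_{j\le t}\eta_j$. Define
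$$\mathrm{err}(t_0)=\max_t\big|\theta_t-\Phi_{u_t-u_{t_0}}(\theta_{t_0})\big|.$$
The maximum is over $t\ge t_0$ with $u_t-u_{t_0}\le2$ and no kick in between.

### 5.1 The Iterates Follow the Gradient Flow

**Lemma 5.1 (Tracking).** The parameters stay in a deterministic compact set, and $\mathrm{err}(t_0)\to0$ almost surely. Without kicks, $\sup_{t_0}\mathrm{err}(t_0)\to0$ in probability as $\bar\eta\to0$.

*Proof.* For every normalized $V$, the matrix $\sum_i\varphi_i(x_t)A_i$ has operator norm at most $\lambda$. So $s_t$ is bounded. So is $J_t$, because
$$|J_t|\le\lambda|J_{t-1}|+O(1+|J_{t-1}|^{1/2}).$$
The new readout is a convex combination of the old one and $y_ts_t^\top$. It stays bounded, also with kicks, since the effect of a kick decays before the next one. Hence $v_t$ is bounded and
$$\theta_t-\theta_{t-1}=-\eta_t\tilde v_t+O(\eta_t^2),$$
where $\tilde v_t$ is the tangent part of $v_t$.

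Fix $l$, and put $h_w(t)=y_te_w(t)^\top$. Unroll $s_t$ and $J_t$ for $l+1$ steps, and freeze the parameter during these steps. Except just after the start or a kick,
$$\tilde v_t=G_l(\theta_{t-1};h(t))+N_t+O\big((l+1)\lambda^l\big)+O_l(\eta_t).$$
Here $N_t$ is a sum of $l+1$ terms, linear in $E_t,\dots,E_{t-l}$ respectively. Their coefficients are bounded and depend only on the data and on $\theta_{t-l-1}$.

Multiply by $\eta_t$ and sum over an interval as in the definition of $\mathrm{err}(t_0)$. The exceptional steps and the last error term contribute $O_l(\eta_{t_0+1})$.

Each term of $N_t$ is a bounded martingale difference. By Azuma's maximal inequality, the contribution of $N_t$ exceeds $\delta$ with probability $O_l(e^{-c_l\delta^2/\eta_{t_0+1}})$. These bounds are summable over $t_0$, and their sum tends to $0$ with $\bar\eta$.

Next let $D_t=\sum_{j\le t}(h_w(j)-g_w)_{|w|\le l}$, so that $D_t=o(t^b)$. The function $G_l$ is affine in $h$ and smooth in $\theta$. By summation by parts, replacing $h(t)$ by $g$ costs
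$$O_l\Big(\sup_{t\ge t_0}\eta_{t+1}|D_t|+\sum_t\eta_t\frac{|D_t|}{t}\Big),$$
where the sum runs over the interval. This tends to $0$ as $t_0\to\infty$. It also tends to $0$ uniformly in $t_0$ as $\bar\eta\to0$, because any fixed initial segment then has vanishing weight.

Finally let $l\to\infty$, using Section 4.4. The iterates satisfy the integral equation of the flow up to a vanishing error, and Gronwall's lemma concludes. ∎

### 5.2 Descent Through the Critical Values

An analytic function has finitely many critical values on a compact set. So $F$ has finitely many critical values, and the smallest is $0$ by Theorem 2.8.

**Lemma 5.2 (Crossing a regular band).** Let $c<c'$ be consecutive critical values, with $c'=\infty$ allowed if $c$ is the largest. For every $\delta>0$ there are $e_0>0$ and $U<\infty$ with the following property.

Suppose $F(\theta_{t_0})\le c'-\delta$ and $\mathrm{err}(t)\le e_0$ for all $t\ge t_0$. Then $F(\theta_t)\le c+\delta$ at all times $t$ before the next kick with $u_t-u_{t_0}\ge U$.

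*Proof.* We work in the compact set of Lemma 5.1. From any point with $c+\delta/2\le F\le c'-\delta$, one unit of flow time lowers $F$ by at least some $\beta>0$. The flow never raises $F$.

Choose $e_0$ so that tracking errors change $F$ by at most $\min(\beta,\delta)/4$. Cut time into intervals of flow length between $1$ and $2$. On each interval, $F$ drops by at least $\beta/2$ until it is below $c+3\delta/4$. It then remains below $c+\delta$. ∎

*Proof of Theorem 2.10, part 1.* Take $r$ so small that a kick changes $F$ by less than a quarter of the smallest gap between critical values. Let $F_j$ be the loss just before the $j$-th kick. By Lemmas 5.1 and 5.2, $\limsup F_j$ is almost surely at most the largest critical value.

Suppose $\limsup F_j\le c$ almost surely, for a critical value $c>0$. Let $c_-$ be the preceding critical value.

By Theorem 2.8, every point of the compact set $\{F\le c\}$ has points with $F<c$ arbitrarily close to it. The probability that a kick lands in a given open set is lower semicontinuous in the starting point. By compactness, there are $\delta,p_0>0$ such that a kick from $\{F\le c+\delta\}$ lands in $\{F<c-\delta\}$ with probability at least $p_0$. We may take $\delta<(c-c_-)/4$.

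By the conditional Borel–Cantelli lemma, infinitely many kicks land in $\{F<c-\delta\}$. After a sufficiently late one, Lemma 5.2 gives $F_{j+1}\le c_-+\delta$. The next kick therefore lands in $\{F<c-\delta\}$ too, and so do all later kicks.

Applying Lemma 5.2 with arbitrarily small margins gives $\limsup F_j\le c_-$. Downward induction on the critical values ends at $0$. ∎

*Proof of Theorem 2.10, part 2.* We use two published facts.

- A bounded trajectory of an analytic gradient flow converges to a critical point (Łojasiewicz, 1984).
- For a $C^1$ diffeomorphism, the points whose orbits converge to a fixed point with an eigenvalue of modulus greater than $1$ form a null set (Lee et al., 2019, Theorem 2).

The gradient of $F$ grows at most linearly in $C$, so $\Phi_1$ is a diffeomorphism of $\mathcal M_n$. By Theorem 2.9, every critical point with $F>0$ is an unstable fixed point of $\Phi_1$. Hence $F(\Phi_u\theta_0)\to0$ for almost every $\theta_0$.

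Fix such a $\theta_0$. After a finite flow time, $F$ is below half the smallest positive critical value. By Lemma 5.1, with probability tending to $1$ as $\bar\eta\to0$, the iterates also enter this region and all tracking errors are small. Lemma 5.2 with $c=0$ keeps them there. Since $\mathrm{err}(t)\to0$, the same lemma gives $F(\theta_t)\to0$.

For exact RTRL there is no randomness, so this holds for every small enough $\bar\eta$. ∎

## 6 Proving the Polynomial Bound

In this section, $P$ denotes polynomials in the quantities of Theorem 2.11, which may change from line to line. They do not depend on the small parameter $\varrho$, which is chosen last, as the inverse of a sufficiently large polynomial. We work on $\{|C|\le4\}$, and check below that the iterates remain there.

### 6.1 Accuracy of the Gradient Estimates

On a window of length $l+1$, the tangent part of the RTRL output is $G_l(\theta;h(t))$. Its mean is $G_l(\theta;g)$. By Section 4.4, a length $l=P\log(1/\varrho)$ makes the bias at most $\varrho^2/2$.

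Apply Assumption 2.7 and (12) to each word length and each tangent direction. This bounds the variance by $P(l+2)^4$. By Chebyshev's inequality and a union bound, batches of polynomial size ensure that
$$|v-\nabla F(\theta)|\le\varrho^2\tag{13}$$
at all of polynomially many steps, with probability at least $1-\delta/2$. We assume (13) from now on.

### 6.2 Progress in One Round

By Section 4.4, we may choose $\eta=1/P$ so that each step has length at most $2\eta|v|$ and satisfies
$$F(\theta')\le F(\theta)-\eta\langle\nabla F,v\rangle+\frac\eta2|v|^2\le F(\theta)-\frac\eta2|\nabla F|^2+\varrho^4.$$
Put
$$\gamma=\frac{\varepsilon}{32n\kappa},\qquad r=\varrho^{3/2},\qquad K=\Big\lceil\frac{8}{\eta\gamma}\log\frac1\varrho\Big\rceil.$$

A round starts at some $\theta_0$, is kicked to $\theta_1$, and then makes $K$ steps. The kick raises $F$ by at most
$$2r|\nabla F(\theta_1)|+Pr^2\le\frac\eta4|\nabla F(\theta_1)|^2+Pr^2.$$
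Therefore
$$F(\theta_{K+1})\le F(\theta_0)-\frac\eta4\sum_{j=1}^K|\nabla F(\theta_j)|^2+P\varrho^3.\tag{14}$$

Call the round *successful* if some $\theta_j$ is farther than $\varrho$ from $\theta_0$. In that case $\eta\sum_j|\nabla F(\theta_j)|\ge\varrho/4$. By Cauchy–Schwarz, the negative term in (14) then has size at least $\varrho^2/(64K)$.

**Lemma 6.1 (Rounds succeed above the target accuracy).** If $F(\theta_0)\ge\varepsilon/2$, the round is successful unless its kick lies in a set of probability at most $P\sqrt\varrho$, which depends only on $\theta_0$.

*Proof.* Apply Theorem 2.9 with $\varepsilon/2$. If the gradient alternative holds, the first step leaves the ball of radius $\varrho$.

Otherwise the Hessian at $\theta_0$ has a unit eigenvector $e$ with eigenvalue $-\gamma'\le-\gamma$. Suppose all iterates stay in the ball. Then all steps have length $O(\varrho)$, so $\Pi$ only introduces errors of order $P\varrho^2$. Set
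$$a_j=\langle e,\theta_j-\theta_0\rangle-\langle e,\nabla F(\theta_0)\rangle/\gamma'.$$
A Taylor expansion and (13) give
$$|a_{j+1}-(1+\eta\gamma')a_j|\le P\varrho^2.$$

If $|a_1|\ge2P\varrho^2/(\eta\gamma)$, then $|a_{j+1}|\ge(1+\eta\gamma/2)|a_j|$ for all $j$. Thus $|a_{K+1}|\ge\varrho^{-2}|a_1|$. This contradicts $|a_{K+1}-a_1|\le2\varrho$.

So failure requires the $e$-coordinate of the kick to lie in a fixed interval of length $P\varrho^2$. This has probability at most $P\varrho^2/r=P\sqrt\varrho$. ∎

### 6.3 End of the Proof of Theorem 2.11

Run $Q=\lceil256K/\varrho^2\rceil$ rounds. For $\varrho$ polynomially small, the error terms in (14) add up to at most $QP\varrho^3\le\varepsilon/2$.

Initially $F=\|g\|^2\le1$. So $F\le2$ at all iterates, and $|C|<3$ by (6), as required. Since $F\ge0$, there are at most $128K/\varrho^2\le Q/2$ successful rounds.

If every round started with $F\ge\varepsilon/2$, at least half of the kicks would lie in the exceptional sets of Lemma 6.1. By Markov's inequality, this has probability at most $2P\sqrt\varrho\le\delta/2$.

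With probability at least $1-\delta$, therefore, (13) holds throughout and some round starts with $F<\varepsilon/2$. By (14), the last iterate then has $F\le\varepsilon$. The number of steps, the window length and the batch size are all polynomial. ∎
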